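\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs,array}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Ptri}{P_{\triangle}}
\allowdisplaybreaks[2]

\title{A Sharp Correlation Inequality for Extendible Sources:
Answer to a Question on Non-Interactive Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two terminals observe independent copies of a pair that is uniform on
$\{(0,0),(0,1),(1,0)\}$, and each must produce a fair bit without
communicating. Witsenhausen's bounds place the largest attainable
correlation between $1/3$ and $1/2$. It has been open whether an
intermediate value, such as $0.49$, can be attained. We prove that no
correlation above $2/5$ is attainable at any blocklength, and that seven
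samples suffice to attain $1/3+17/11664$. Thus neither classical bound is
tight, although the exact optimum remains undetermined. The converse
follows from a sharp inequality for sources that extend to three
terminals. Its proof joins a spectral estimate to a pointwise constraint
on the three outputs.
\end{abstract}

\section{Introduction}\label{sec:intro}

How strongly can two terminals correlate a pair of fair bits if they have
unlimited samples of a joint source and no means of communication? This is
the most basic instance of non-interactive simulation. Because the number
of samples is unrestricted, an impossibility proof must rest on a property
of the source that survives both taking products and local processing.

The subject goes back to G\'acs and K\"orner~\cite{gacs} and to
Witsenhausen~\cite{witsenhausen}. For a source with maximal correlation
$\rho$, Witsenhausen showed that the best correlation between two fair
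output bits lies between $(2/\pi)\arcsin\rho$ and $\rho$. The lower bound
is obtained by forming approximately Gaussian sums and taking their signs.
It is tight for Gaussian sources by Borell's theorem~\cite{borell}, while
the upper bound is tight for the doubly symmetric binary source. Kamath and
Anantharam~\cite{ka} developed further impossibility results from
hypercontractivity. The problem nevertheless remained open for the uniform
distribution on $\{(0,0),(0,1),(1,0)\}$, which we call the
\emph{three-point source}. For this source the two bounds are $1/3$ and
$1/2$. Ghazi, Kamath, and Sudan~\cite{gks}, following~\cite{ka}, single out
this example and record as open whether it can simulate fair bits with
correlation $0.49$.

Later work has largely concerned algorithms. An approximate version of the
simulation problem is decidable~\cite{gks,dmn,gkr}, but the resulting
procedures search over encoders of very large blocklength. Fourier methods
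have produced converse bounds for binary targets; see Yu and
Tan~\cite{yutan} and Shirani and Heidari~\cite{shirani}. To our knowledge,
these results have not moved either end of the interval $[1/3,1/2]$ for the
three-point source.

Apart from Witsenhausen's bounds, the earlier result nearest to ours is
Mossel's Gaussian bound~\cite{mossel}. It implies that encoders whose
coordinate influences tend to zero have correlation at most $1/3+o(1)$ on
this source. We treat arbitrary encoders. We prove that their correlation
never exceeds $2/5$, so the answer to the question in~\cite{gks} is
negative. We also give explicit encoders with correlation strictly larger
than $1/3$, so Gaussian rounding is not optimal either.

The obstacle in the converse is that the two terminals may use unrelated
functions. The three-point source describes two parts of a random partition
of the coordinates into three parts. If one encoder is the negative of the
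other, the bound $1/3$ follows because three signs cannot disagree in every
pair. Arguments of this kind appear in Kalai's proof of Arrow's
theorem~\cite{kalai} and in the work of Kindler and
O'Donnell~\cite{kindler} on Gaussian noise sensitivity. However, the
conditional expectation operator of the product source has eigenvalues of
both signs, so Cauchy--Schwarz does not reduce the general problem to this
special case. Our construction shows that no such reduction exists.

We therefore split the encoders into their half-sum and half-difference.
The half-sum can contribute positively only through positive eigenvalues,
and these are at most $1/4$ on functions of mean zero. This spectrum is
familiar from the study of intersecting families~\cite{friedgut}. We
control part of the contribution of the half-sum by this spectral bound.
The remainder, together with the half-difference, is controlled by one
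inequality on the three parts of the partition. The argument applies to a
class of sources and is sharp within that class.

Section~\ref{sec:main} presents the two theorems and derives them from two
lemmas. Section~\ref{sec:triple} proves the pointwise inequality in
Lemma~\ref{lem:triple}, and Section~\ref{sec:gain} proves the identity in
Lemma~\ref{lem:gain}, on which the construction rests.
Section~\ref{sec:conclusion} discusses what remains open.
Appendix~\ref{sec:sharp} describes the sources for which the converse is
exact.

\section{Main Results and Supporting Lemmas}\label{sec:main}

Let $P$ be a distribution on $\mathcal X\times\mathcal X$, where
$\mathcal X$ is finite and both marginals have full support. Let
$(X_i,Y_i)$, $1\le i\le n$, be independent with law $P$. The terminals
observe $X^n$ and $Y^n$, respectively, and output $U,V\in\{-1,1\}$. They
may use independent private randomness. We describe their encoders by the
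conditional means
\begin{align}
f(x^n)=\E[U\mid X^n=x^n],\qquad g(y^n)=\E[V\mid Y^n=y^n],
\end{align}
which are arbitrary functions from $\mathcal X^n$ to $[-1,1]$. The law of
$(U,V)$ is determined by
\begin{align}
\E[U]=\E f,\qquad \E[V]=\E g,\qquad \E[UV]=\E[f(X^n)g(Y^n)].
\end{align}
An encoder is \emph{balanced} if its mean is zero. Define
\begin{align}\label{eq:rhostar}
\rho^*(P)=\sup\bigl\{\E[f(X^n)g(Y^n)]:\ n\ge1,\ f,g\text{ balanced}\bigr\}.
\end{align}

We say that $P$ \emph{simulates} fair bits with correlation $r$ if their
joint law is a limit of output laws. This holds exactly when
$|r|\le\rho^*(P)$. Indeed, multiplying $f$ by a constant in $[-1,1]$
multiplies the correlation by that constant. Conversely, an encoder $f$
with small mean is uniformly close to the balanced encoder
$(f-\E f)/(1+|\E f|)$. Private randomness is only a convenience for the
sources considered here, since each terminal can approximate its coins
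using a separate batch of samples that the other terminal ignores.

\subsection{The three-point source}

Let $\Ptri$ be the uniform distribution on $\{(0,0),(0,1),(1,0)\}$. Each
marginal is Bernoulli with mean $1/3$, and the correlation coefficient is
$-1/2$. The maximal correlation is therefore $1/2$, and Witsenhausen's
bounds read
\begin{align}\label{eq:classical}
\frac13=\frac2\pi\arcsin\frac12\le\rho^*(\Ptri)\le\frac12.
\end{align}
Our first result improves both sides.

\begin{theorem}\label{thm:main}
The three-point source satisfies
\begin{align}\label{eq:main}
\frac13+\frac{17}{11664}\le\rho^*(\Ptri)\le\frac25.
\end{align}
The value on the left is attained with $n=7$. In particular, $\Ptri$ cannot
simulate fair bits with correlation $0.49$, but it can simulate fair bits
with correlation strictly greater than $1/3$.
\end{theorem}

\subsection{Extendible sources}

We call $P$ \emph{extendible} if it is symmetric and there is a random
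triple $(X,Y,Z)$ such that each of $(X,Y)$, $(Y,Z)$, and $(Z,X)$ has law
$P$. Let $\mu$ be the common marginal, and define
\begin{align}
(Th)(x)=\E[h(Y)\mid X=x].
\end{align}
By symmetry, $T$ is self-adjoint on $L^2(\mu)$. Its \emph{nontrivial
eigenvalues} are those of its restriction to the functions of mean zero.

\begin{theorem}\label{thm:extendible}
Let $1/4\le\lambda\le1/2$, and put
\begin{align}\label{eq:kappa}
\kappa=\frac1{3-2\lambda}.
\end{align}
Suppose that $P$ is extendible and that all its nontrivial eigenvalues are
at most $\lambda$. Then, for every $n\ge1$ and all
$f,g:\mathcal X^n\to[-1,1]$,
\begin{align}\label{eq:extendible}
\E[f(X^n)g(Y^n)]
\le\kappa+2\kappa(1-\lambda)\left(\frac{\E f+\E g}{2}\right)^2.
\end{align}
Consequently $\rho^*(P)\le\kappa$. For each such $\lambda$, there is a
source on four letters that satisfies the hypotheses and has
$\rho^*(P)=\kappa$.
\end{theorem}

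\subsection{Decomposition and spectral estimates}\label{sec:spectral}

Throughout this subsection, $P$ satisfies the hypotheses of
Theorem~\ref{thm:extendible}. For $h:\mathcal X^n\to\mathbb R$, write
\begin{align}
S(h)=\E[h(X^n)h(Y^n)],\qquad \|h\|^2=\E[h(X^n)^2].
\end{align}

\paragraph{The half-difference and the half-sum}
Given encoders $f$ and $g$, put
\begin{align}\label{eq:uv}
u=\frac{f-g}{2},\qquad v=\frac{f+g}{2}.
\end{align}
At every point of $\mathcal X^n$,
\begin{align}\label{eq:range}
|u|+|v|=\max\{|f|,|g|\}\le1.
\end{align}
Now expand the product of $f=v+u$ and $g=v-u$. The two mixed terms cancel
because $(X^n,Y^n)$ and $(Y^n,X^n)$ have the same law. Hence
\begin{align}\label{eq:split}
\E[f(X^n)g(Y^n)]=S(v)-S(u).
\end{align}

\paragraph{The spectrum of one sample}
Choose an orthonormal eigenbasis $\phi_0\equiv1,\phi_1,\ldots,\phi_{q-1}$
of $T$, where $q=|\mathcal X|$, with eigenvalues
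$\theta_0=1,\theta_1,\ldots,\theta_{q-1}$. Extendibility gives
\begin{align}
0\le\E\bigl[(\phi_j(X)+\phi_j(Y)+\phi_j(Z))^2\bigr]=3+6\theta_j.
\end{align}
Together with the hypothesis on $\lambda$, this shows that
\begin{align}\label{eq:onesample}
-\frac12\le\theta_j\le\lambda\le\frac12\qquad(j\ge1).
\end{align}

\paragraph{The spectrum of $n$ samples}
For $\sigma\in\{0,\ldots,q-1\}^n$, let
\begin{align}
\phi_\sigma(x^n)=\prod_{i=1}^n\phi_{\sigma_i}(x_i),\qquad
\theta_\sigma=\prod_{i=1}^n\theta_{\sigma_i}.
\end{align}
The functions $\phi_\sigma$ form an orthonormal basis of
$L^2(\mu^{\otimes n})$. By independence of the samples,
$\E[\phi_\sigma(X^n)\phi_\tau(Y^n)]$ equals $\theta_\sigma$ if
$\sigma=\tau$ and zero otherwise. Writing
$h=\sum_\sigma\widehat h(\sigma)\phi_\sigma$, we obtain
\begin{align}
S(h)=\sum_\sigma\theta_\sigma\widehat h(\sigma)^2,\qquad
\|h\|^2=\sum_\sigma\widehat h(\sigma)^2.
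\end{align}
If $\sigma$ has exactly one nonzero entry, then $\theta_\sigma\le\lambda$.
If it has at least two, then \eqref{eq:onesample} gives
$|\theta_\sigma|\le1/4\le\lambda$. The all-zero index has eigenvalue one
and coefficient $\E h$. Therefore
\begin{align}\label{eq:spectral}
S(h)\le\lambda\|h\|^2+(1-\lambda)(\E h)^2.
\end{align}

\subsection{The triple inequality and the gain identity}

Two lemmas complete the argument. The first concerns the values of $(u,v)$
at three points and uses only the range constraint \eqref{eq:range}.

\begin{lemma}[Triple inequality]\label{lem:triple}
Let $1/3\le\kappa\le1/2$, and suppose that $|u_i|+|v_i|\le1$ for
$i=1,2,3$. Then
\begin{align}\label{eq:triple}
-\sum_{i<j}u_iu_j+(1-2\kappa)\sum_{i<j}v_iv_j
+(3\kappa-1)\sum_{i=1}^3v_i^2\le3\kappa.
\end{align}
\end{lemma}

The second lemma is specific to the three-point source. It describes a
family of encoders in which the first two samples decide how the remaining
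samples are used. For $n\ge2$, write $x'=(x_3,\ldots,x_n)$, and define
$y'$, $X'$, and $Y'$ in the same way. Given functions
$A,B,C,D:\{0,1\}^{n-2}\to[0,1]$, set
\begin{align}\label{eq:FG}
F(x^n)=
\begin{cases}
B(x'),&(x_1,x_2)=(0,0),\\
A(x'),&(x_1,x_2)=(0,1),\\
1,&(x_1,x_2)=(1,0),\\
1,&(x_1,x_2)=(1,1),
\end{cases}
\qquad
G(y^n)=
\begin{cases}
1,&(y_1,y_2)=(0,0),\\
C(y'),&(y_1,y_2)=(0,1),\\
D(y'),&(y_1,y_2)=(1,0),\\
0,&(y_1,y_2)=(1,1).
\end{cases}
\end{align}
These are the probabilities with which the terminals output $+1$.

\begin{lemma}[Gain identity]\label{lem:gain}
Let the source be $\Ptri$. Suppose that
\begin{align}\label{eq:balance}
\E A+2\E B=\frac34,\qquad \E C+\E D=\frac14,
\end{align}
and that, with probability one,
\begin{align}\label{eq:cover}
B(X')>0\ \Longrightarrow\ C(Y')=1,\qquad
D(Y')>0\ \Longrightarrow\ A(X')=1.
\end{align}
Then $f=2F-1$ and $g=2G-1$ are balanced, and
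\begin{align}\label{eq:gain}
\E[f(X^n)g(Y^n)]=\frac13+\frac49\,\E[B(X')D(Y')].
\end{align}
\end{lemma}

\subsection{Proofs of the theorems from the lemmas}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:extendible}]
Take $n$ independent copies of the triple $(X,Y,Z)$. Any two of the vectors
$X^n,Y^n,Z^n$ then have joint law $P^{\otimes n}$. Since
$2/5\le\kappa\le1/2$ and \eqref{eq:range} holds,
Lemma~\ref{lem:triple} applies to the values of $(u,v)$ at these three
vectors. Taking expectations and dividing by three gives
\begin{align}\label{eq:averaged}
-S(u)+(1-2\kappa)S(v)+(3\kappa-1)\|v\|^2\le\kappa.
\end{align}
By \eqref{eq:kappa}, we have $3\kappa-1=2\kappa\lambda$. Using
\eqref{eq:split}, \eqref{eq:averaged}, and \eqref{eq:spectral}, in this
order, we find
\begin{align}
\E[f(X^n)g(Y^n)]
&=S(v)-S(u)\notag\\
&\le\kappa+2\kappa\bigl(S(v)-\lambda\|v\|^2\bigr)\notag\\
&\le\kappa+2\kappa(1-\lambda)(\E v)^2.
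\end{align}
This is \eqref{eq:extendible}. For balanced encoders the last term
vanishes, so $\rho^*(P)\le\kappa$. The sources attaining equality are given
in Appendix~\ref{sec:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(X,Y,Z)$ be uniform on $\{(1,0,0),(0,1,0),(0,0,1)\}$. Any two of its
entries have law $\Ptri$, so this source is extendible. Its only nontrivial
eigenvalue is $-1/2$. Theorem~\ref{thm:extendible} with $\lambda=1/4$ gives
\begin{align}\label{eq:biased}
\E[f(X^n)g(Y^n)]\le\frac25+\frac3{20}(\E f+\E g)^2,
\end{align}
which proves the upper bound.

For the lower bound, take $n=7$ and
\begin{align}
A(x')&=1-\frac{89}{108}\,x_3,
& B(x')&=\prod_{i=4}^7x_i,\label{eq:AB}\\
C(y')&=\prod_{i=4}^7(1-y_i),
& D(y')&=\frac{51}{64}\,y_3\prod_{i=4}^7(1-y_i).\label{eq:CD}
\end{align}
All four functions take values in $[0,1]$. Since the coordinates are
independent with mean $1/3$,
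\begin{align}
\E A+2\E B&=\frac{235}{324}+\frac{2}{81}=\frac34,\\
\E C+\E D&=\frac{16}{81}\left(1+\frac{17}{64}\right)=\frac14.
\end{align}
Thus \eqref{eq:balance} holds.

To check \eqref{eq:cover}, recall that $X_i$ and $Y_i$ are never both one.
If $B(X')>0$, then $X_4=\cdots=X_7=1$. This forces $Y_4=\cdots=Y_7=0$, and
so $C(Y')=1$. If $D(Y')>0$, then $Y_3=1$. This forces $X_3=0$, and so
$A(X')=1$.

The first implication also shows that
$B(X')D(Y')=(51/64)\,Y_3X_4X_5X_6X_7$. These five variables belong to
different samples, so
\begin{align}
\E[B(X')D(Y')]=\frac{51}{64}\cdot\frac1{3^5}=\frac{17}{5184}.
\end{align}
Lemma~\ref{lem:gain} now gives balanced encoders with correlation
\begin{align}
\frac13+\frac49\cdot\frac{17}{5184}=\frac13+\frac{17}{11664},
\end{align}
as required.
\end{proof}

Three consequences are worth recording.
\begin{enumerate}
\item
Among balanced encoders with $g=-f$, the optimum for $\Ptri$ is exactly
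$1/3$. For the upper bound, apply Lemma~\ref{lem:triple} with $\kappa=1/3$
and $v=0$, and take expectations. For attainment, apply
Lemma~\ref{lem:gain} with $n=2$ and the constants $A=3/4$, $C=1/4$,
$B=D=0$, which give $g=-f$. Thus two samples already match Gaussian
rounding, and any improvement requires $g\ne-f$.

\item
Both bounds in \eqref{eq:main} also hold when $(X,Y)$ is a uniformly random
pair of distinct elements of $\{1,2,3\}$. This source is extended by the
remaining element, and both of its nontrivial eigenvalues equal $-1/2$.
It produces $\Ptri$ when each terminal records whether its symbol equals
$1$.

\item
The sources in Appendix~\ref{sec:sharp} all have maximal correlation $1/2$.
As $\lambda$ varies, their exact values of $\rho^*$ fill the interval
$[2/5,1/2]$. For $\lambda<1/2$, these values lie strictly between
Witsenhausen's two bounds.
\end{enumerate}

\section{Proof of Lemma~\ref{lem:triple}}\label{sec:triple}

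Denote the left side of \eqref{eq:triple} by $L$. The assumption on
$\kappa$ makes both $1-2\kappa$ and $3\kappa-1$ nonnegative.

\paragraph{Reduction to extreme points}
Fix two of the three pairs $(u_i,v_i)$. As a function of the remaining
pair, $L$ is an affine function plus $(3\kappa-1)v_i^2$, and is therefore
convex. Its maximum on the square $|u_i|+|v_i|\le1$ is attained at a
vertex. Treating the three pairs in turn, we may assume that
\begin{align}
(u_i,v_i)\in\{(1,0),(-1,0),(0,1),(0,-1)\}\qquad(i=1,2,3).
\end{align}
Let $N$ be the number of indices with $v_i\ne0$. Then $\sum_iv_i^2=N$, and
exactly $3-N$ of the numbers $u_i$ are nonzero.

\paragraph{The four values of $N$}
If $N=0$, then $u_1+u_2+u_3$ is an odd integer. Hence
\begin{align}
L=-\sum_{i<j}u_iu_j=\frac{3-(u_1+u_2+u_3)^2}{2}\le1\le3\kappa.
\end{align}
If $N=1$, exactly one product $u_iu_j$ is nonzero and all products $v_iv_j$
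vanish. Hence
\begin{align}
L\le1+(3\kappa-1)=3\kappa.
\end{align}
If $N=2$, all products $u_iu_j$ vanish and exactly one product $v_iv_j$ is
nonzero. Hence
\begin{align}
L\le(1-2\kappa)+2(3\kappa-1)=4\kappa-1\le3\kappa.
\end{align}
If $N=3$, all products $u_iu_j$ again vanish, and
\begin{align}
L\le3(1-2\kappa)+3(3\kappa-1)=3\kappa.
\end{align}
This proves Lemma~\ref{lem:triple}.

\section{Proof of Lemma~\ref{lem:gain}}\label{sec:gain}

\paragraph{Step 1: the output means}
The patterns $(0,0)$, $(0,1)$, $(1,0)$, and $(1,1)$ of $(X_1,X_2)$ have
probabilities $4/9$, $2/9$, $2/9$, and $1/9$. The same holds for
$(Y_1,Y_2)$. By \eqref{eq:FG} and \eqref{eq:balance},
\begin{align}
\E F&=\frac13+\frac29(\E A+2\E B)=\frac12,\\
\E G&=\frac49+\frac29(\E C+\E D)=\frac12.
\end{align}
Thus $f$ and $g$ are balanced, and
\begin{align}\label{eq:convert}
\E[f(X^n)g(Y^n)]=4\E[F(X^n)G(Y^n)]-1.
\end{align}

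\paragraph{Step 2: conditioning on the first two samples}
The first two samples have nine equally likely outcomes and are independent
of $(X',Y')$. By \eqref{eq:cover},
\begin{align}
\E[B(X')C(Y')]=\E B,\qquad \E[A(X')D(Y')]=\E D.
\end{align}
The conditional means of $F(X^n)G(Y^n)$ are therefore as follows.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}ccl@{}}
\toprule
$(X_1,X_2)$ & $(Y_1,Y_2)$ & Conditional mean\\
\midrule
$(1,1)$ & $(0,0)$ & $1$\\
$(1,0)$ & $(0,0)$ & $1$\\
$(0,1)$ & $(0,0)$ & $\E A$\\
$(0,0)$ & $(0,0)$ & $\E B$\\
$(0,0)$ & $(0,1)$ & $\E[B(X')C(Y')]=\E B$\\
$(1,0)$ & $(0,1)$ & $\E C$\\
$(0,1)$ & $(1,0)$ & $\E[A(X')D(Y')]=\E D$\\
$(0,0)$ & $(1,0)$ & $\E[B(X')D(Y')]$\\
$(0,0)$ & $(1,1)$ & $0$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Step 3: summing the contributions}
Adding the entries of the last column and applying \eqref{eq:balance}
gives
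\begin{align}
9\E[F(X^n)G(Y^n)]
&=2+(\E A+2\E B)+(\E C+\E D)+\E[B(X')D(Y')]\notag\\
&=3+\E[B(X')D(Y')].
\end{align}
Substitution into \eqref{eq:convert} yields \eqref{eq:gain} and proves
Lemma~\ref{lem:gain}.

The table also explains the choice \eqref{eq:AB}--\eqref{eq:CD}. Under
\eqref{eq:cover}, the balance conditions fix the total of all entries but
one. It is then enough to make $B(X')$ and $D(Y')$ positive together with
positive probability. We arrange this by pairing the event that a block
consists entirely of ones with the event that it contains no ones. The same
pattern underlies the intersecting families of Hilton and
Milner~\cite{hilton} and Frankl~\cite{frankl}. The block has length four
because four is the least $k$ with $(2/3)^k<1/4$, which leaves room for $D$
in the second equation of \eqref{eq:balance}.

\section{Conclusion}\label{sec:conclusion}

We have shown that the three-point source cannot simulate fair bits with
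correlation above $2/5$, which answers the question recorded by Ghazi,
Kamath, and Sudan. We have also shown that seven samples outperform
Gaussian rounding. The converse is a case of a sharp inequality for
extendible sources, which determines the optimal correlation exactly for a
family of four-letter sources.

We have not determined $\rho^*(\Ptri)$ itself. Our bounds place it between
approximately $0.33479$ and $0.4$, and we do not claim that either is
exact. The case $\lambda=1/4$ of Appendix~\ref{sec:sharp} shows that a
better converse must use more than extendibility and the spectral bound
\eqref{eq:spectral}. On the other side, a better construction must, like
ours, use encoders with $g\ne-f$ and, by~\cite{mossel}, must have an
influential coordinate. It is also unknown whether the supremum in
\eqref{eq:rhostar} is attained for this source at a finite blocklength.

\appendices
\section{Sources Attaining the Bound}\label{sec:sharp}

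Fix $\lambda\in[1/4,1/2]$, define $\kappa$ by \eqref{eq:kappa}, and put
$t=\lambda\kappa$. Then $0<t<1$ and
\begin{align}\label{eq:t}
1+2t=3\kappa.
\end{align}
Let $\mathcal X=\{a_+,a_-,b_+,b_-\}$, and generate $(X,Y,Z)$ as follows.
Choose a uniform sign $s$. With probability $t$, set $X=Y=Z=b_s$. With
probability $1-t$, let $(X,Y,Z)$ be a uniformly random ordering of
$(a_+,a_-,b_s)$. The triple is exchangeable, so the law $P$ of $(X,Y)$ is
extendible.

\paragraph{The eigenvalues}
By \eqref{eq:t}, the marginal probabilities are
\begin{align}
\mu(a_\pm)=\frac{1-t}{3}=\frac{1-\kappa}{2},\qquad
\mu(b_\pm)=\frac t2+\frac{1-t}{6}=\frac\kappa2.
\end{align}
In the order $a_+,a_-,b_+,b_-$, the conditional expectation operator is
\begin{align}
T=
\begin{pmatrix}
0&1/2&1/4&1/4\\
1/2&0&1/4&1/4\\
(1-\lambda)/2&(1-\lambda)/2&\lambda&0\\
(1-\lambda)/2&(1-\lambda)/2&0&\lambda
\end{pmatrix}.
\end{align}
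The functions $u=(1,-1,0,0)$ and $v=(0,0,1,-1)$ have mean zero and satisfy
\begin{align}
Tu=-\frac12u,\qquad Tv=\lambda v.
\end{align}
Since the trace of $T$ is $2\lambda$, the remaining nontrivial eigenvalue
is $\lambda-1/2$. All three are at most $\lambda$, so
\eqref{eq:extendible} gives $\rho^*(P)\le\kappa$. Their largest absolute
value, which is the maximal correlation of $P$, equals $1/2$.

\paragraph{The optimal encoders}
Take $n=1$, $f=v+u$, and $g=v-u$. Both functions take values in $\{-1,1\}$
and are balanced. By \eqref{eq:split} and \eqref{eq:t},
\begin{align}
\E[f(X)g(Y)]
=\lambda\|v\|^2+\frac12\|u\|^2
=t+\frac{1-\kappa}{2}
=\kappa.
\end{align}
Hence $\rho^*(P)=\kappa$, which completes the proof of
Theorem~\ref{thm:extendible}.

\end{document}
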